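\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\esp}{\operatornamewithlimits{ess\,sup}}

\begin{document}

\title{Solvability of the Boundary Value Problem for Infinite Circle
Packings with Measurable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an infinite circle packing fill the unit disc. We prove that the
unbranched packings with the same combinatorics and comparable radii are in
bijection with $L^\infty$ of the circle, through the nontangential limits of
the logarithmic ratio of radii. No bound on the degrees is assumed. For an
arbitrary triangulated surface we prove the same statement with the Poisson
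boundary in place of the circle, together with a comparison theorem.

\bigskip
\noindent{\bf Key words and phrases}: Circle packing, Fatou theorem, Poisson
boundary, BMO-martingale.

\noindent{\bf Mathematics Subject Classification (2020)}: 52C26, 31C20, 60J50.
\end{abstract}

\section{Introduction}

In this paper we solve the boundary value problem for the radii of an
infinite circle packing with arbitrary bounded measurable data, and we prove
that every bounded solution arises in this way. The classical model is an
analytic function $f$ in the unit disc with $\log|f'|$ bounded. Then
$\log|f'|$ has nontangential limits almost everywhere, these limits determine
$f$ up to a rigid motion, and they can be any element of $L^\infty$. In the
discrete theory proposed by Thurston and developed by Rodin and Sullivan
\cite{RS}, the role of $|f'|$ is played by the ratio of corresponding radii in
two packings, and the Laplace equation is replaced by a nonlinear system.

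For a finite triangulation the boundary radii can be prescribed freely; see
Carter and Rodin \cite{CR} and Dubejko \cite{D1}. For infinite
triangulations, Dubejko \cite{D3} and He \cite{He} derived rigidity theorems
from the recurrence of a random walk. He and Schramm \cite{HS} showed that
packings of the disc are, on the contrary, very flexible, which raises the
problem of describing their deformations. Two classes have been described
recently, both for more general circle patterns. Ge, Hua and Zhou
\cite[Theorem 1.9]{GHZ} solved the problem with continuous boundary data,
under hypotheses that hold for packings of bounded degree. Lam \cite{Lam}
parametrized the deformations of finite Dirichlet energy by the space
$H^{1/2}$, assuming bounded degree. To our knowledge, neither solvability for
measurable data nor a Fatou theorem with respect to Lebesgue measure was
known, even for bounded degree. We prove both for all tangency packings that
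fill the disc. For bounded degree we also treat unbounded data in a
BMO-neighbourhood of $L^\infty$, which contains $H^{1/2}$. On a general
surface we replace recurrence by a necessary and sufficient condition for
rigidity among packings with comparable radii.

A bounded solution is harmonic for conductances comparable to those of the
given packing, an idea used in \cite{He}. For bounded degree the boundary
theory of Angel, Barlow, Gurel-Gurevich and Nachmias \cite{ABGN} then gives
boundary values, but with respect to a measure that depends on the solution.
Comparable conductances may have singular exit laws, and on general graphs
they need not even share the Liouville property (Lyons \cite{Ly}). We show
that for the packing equation all these walks have equivalent laws. The
existence proof uses the scheme of Tevzadze \cite{T} for quadratic backward
stochastic equations: a contraction in a BMO norm for small data, followed by
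a splitting of the data with a change of measure at each step. The random walk
is that of Dubejko \cite{D2}.

Section 2 contains the definitions and the main statements. In Section 3 we
construct solutions, first for small and then for large data. In Section 4 we
prove a comparison theorem, which gives uniqueness. In Section 5 we pass from
limits along the walk to nontangential limits in the disc.

\section{Basic definitions and main statements}

Let $K$ be a connected, locally finite simplicial triangulation of a surface
without boundary, with vertex set $V$. A {\it label} is a function
$R:V\to(0,\infty)$. We realize a face $f=vwx$ as the Euclidean triangle formed
by the centres of three mutually tangent circles of radii $R_v,R_w,R_x$. Its
inradius and its angle at $v$ are
$$
\rho_f=\Big(\frac{R_vR_wR_x}{R_v+R_w+R_x}\Big)^{1/2},\qquad
\alpha_{f,v}=2\arctan\frac{\rho_f}{R_v}.
$$
Let $\theta_R(v)=\sum_{f\ni v}\alpha_{f,v}$. We fix $R$ and call
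$u:V\to\mathbb R$ a {\it solution} if
\begin{equation}\label{eq}
\theta_{Re^u}(v)=\theta_R(v)\quad\text{for all }v\in V.
\end{equation}
Constants are solutions. If $K$ is simply connected and $\theta_R\equiv2\pi$,
the labels $Re^u$ are exactly the radii of the unbranched packings of $K$ in
the plane, and each determines its packing up to an isometry.

For an edge $vw$ with adjacent faces $f,f'$ put
$$
c(v,w)=\frac{\rho_f+\rho_{f'}}{R_v+R_w},\qquad
c(v)=\sum_{w\sim v}c(v,w),\qquad p(v,w)=\frac{c(v,w)}{c(v)}.
$$
The Markov chain $(X_n)$ with kernel $p$ is the {\it walk of $R$}. We write
$\mathbf P_v,\mathbf E_v$ for its law and expectation, $P$ for its transition
operator, and $G=\sum_{k\ge0}P^k$. For a vector $y=(y_w)_{w\sim v}$ let
$|y|_v^2=\sum_wp(v,w)y_w^2$, and let
$$
\nabla u(v)=(u(w)-u(v))_{w\sim v},\qquad \Gamma u(v)=|\nabla u(v)|_v^2 .
$$
We need the following objects.
\begin{itemize}
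\item $\cI$ is the $\sigma$-field of shift invariant sets of paths. All
$\mathbf P_v$ have the same null sets in $\cI$. The formulas
$h(v)=\mathbf E_v\xi$ and $\xi=\lim h(X_n)$ identify $L^\infty(\cI)$ with the
space of bounded harmonic functions. Thus $\cI$ is the Poisson boundary.
\item The BMO seminorm of $u:V\to\mathbb R$ is
$$
[u]=\max\Big(\sup_{v\sim w}|u(w)-u(v)|,\ \|G\Gamma u\|_\infty^{1/2}\Big).
$$
\item $\cS=\cS(R)$ is the set of solutions with $[u]<\infty$.
\item $u^*=\lim_n u(X_n)$, whenever this limit exists almost surely.
\end{itemize}
For a harmonic function $h$ with $[h]<\infty$ the martingale $h(X_n)$ is
bounded in $L^2$. So $h^*$ exists, and $G\Gamma h(v)$ is its variance under
$\mathbf P_v$.

Let $F_v(y)$ be the angle sum at $v$ when $R_v$ is kept and each neighbouring
radius $R_w$ is multiplied by $e^{y_w}$. By scale invariance (\ref{eq}) reads
$F_v(\nabla u(v))=F_v(0)$. Put $\kappa=3/2$.

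\medskip
{\bf Lemma 1.} a) $\partial_wF_v(\nabla u(v))$ is the conductance of the edge
$vw$ for the label $Re^u$.

b) $\sum_x|\partial_w\partial_xF_v(y)|\le\kappa\,\partial_wF_v(y)$ for all $y$
and $w$.

c) $F_v$ is a concave function of the variables $(e^{y_w})_{w\sim v}$.

\medskip
{\it Proof.} It suffices to consider the angle $\alpha$ at $v$ in one face
$vwx$ with arbitrary radii. Let $\partial_w=R_w\,\partial/\partial R_w$ and
$s=R_v+R_w+R_x$. We have $d\alpha=\sin\alpha\;d\log(\rho/R_v)$, where
$$
\sin\alpha=\frac{2\rho s}{(R_v+R_w)(R_v+R_x)},\qquad
\partial_w\log\rho=\frac{R_v+R_x}{2s}.
$$
Hence $a_w:=\partial_w\alpha=\rho/(R_v+R_w)$, which gives a). Differentiating
again,
$$
\partial_xa_w=\frac{\rho}{2s},\qquad
\partial_wa_w=a_w\Big(\frac{R_v+R_x}{2s}-\frac{R_w}{R_v+R_w}\Big).
$$
Therefore $0<\partial_xa_w<\frac12\min(a_w,a_x)$ and
$-a_w<\partial_wa_w<\frac12a_w$. This gives b). It also shows that
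$D^2\alpha-{\rm diag}(a_w,a_x)$ is negative definite. This matrix is congruent
to the Hessian of $\alpha$ in $(R_w,R_x)$, and c) follows. \qed

\medskip
Suppose that $\max_w|y_w|\le L$. Integrating b) along the segment from $0$ to
$y$ we get
\begin{equation}\label{A1}
e^{-\kappa L}\le \partial_wF_v(y)/c(v,w)\le e^{\kappa L}.
\end{equation}
The Cauchy--Schwarz inequality with weights $|\partial_w\partial_xF_v(y)|$,
together with b) and (\ref{A1}), gives
\begin{equation}\label{A2}
|D^2F_v(y)[\eta,\eta']|\le\kappa e^{\kappa L}c(v)\,|\eta|_v|\eta'|_v .
\end{equation}
These constants depend neither on the degree of $v$ nor on the label.

We say that $R$ {\it fills the disc} $\D=\{|z|<1\}$ if there are closed discs
$D_v$, with radii $R_v$, centres $z_v$ and disjoint interiors, such that $D_v$
and $D_w$ are tangent for $v\sim w$ and the piecewise affine map $v\mapsto z_v$
is a homeomorphism of $K$ onto $\D$. Every triangulation of an open disc has
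either such a packing or one that fills the plane \cite{HS}. Put
$d_v=1-|z_v|$. A function $u$ has the {\it nontangential limit}
$u^\partial(\zeta)$ at $\zeta\in\partial\D$ if $u(v)\to u^\partial(\zeta)$
whenever $z_v\to\zeta$ with $|z_v-\zeta|/d_v$ bounded. Such sequences exist
for every $\zeta$ (see Section 5). On $\partial\D$, null sets and function
spaces refer to arc length $\sigma$.

Our main results are the two theorems below.

\medskip
{\bf Theorem 1.} Let $R$ fill the disc.

a) Every $u\in\cS$, and in particular every bounded solution, has a finite
nontangential limit $u^\partial$ almost everywhere. For $u,u'\in\cS$,
$$
\sup_V(u-u')=\esp_{\partial\D}(u^\partial-u'^\partial).
$$

b) For every $\xi\in L^\infty(\partial\D)$ there is exactly one bounded
solution with $u^\partial=\xi$.

c) If all degrees are at most $n$, there is $\eps_n>0$, depending only on $n$,
with the following property. For every $\xi\in{\rm BMO}(\partial\D)$ whose
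BMO-distance to $L^\infty$ is less than $\eps_n$, there is exactly one
$u\in\cS$ with $u^\partial=\xi$.

\medskip
{\bf Theorem 2.} Let $K$ and $R$ be arbitrary. Then $u^*$ exists for every
bounded solution, and $u\mapsto u^*$ is an order preserving isometric
bijection from the set of bounded solutions, with the supremum distance, onto
$L^\infty(\cI)$.

\medskip
{\bf Remark 1.} By Theorem 2, all bounded solutions are constant if and only
if the walk of $R$ has the Liouville property. This is strictly weaker than
recurrence. For $R\equiv1$ the walk is the simple random walk, and on a
$\mathbb Z^3$-cover of a closed triangulated surface it is transient and
Liouville.

\section{Existence of the solution}

In this section and the next one $K$ and $R$ are arbitrary. We begin with
small data.

\medskip
{\bf Proposition 1.} Let $h$ be harmonic with $[h]\le1/24$. Then there is
$u\in\cS$ such that $u-h$ is bounded and $u^*=h^*$.

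\medskip
{\it Proof.} Put
$$
Nu(v)=\frac{F_v(\nabla u(v))-F_v(0)-DF_v(0)[\nabla u(v)]}{c(v)}.
$$
By Lemma 1 a), equation (\ref{eq}) is equivalent to $u-Pu=Nu$.

Let $r=1/12$ and $[u],[u']\le r$. With
$y_s=s\nabla u(v)+(1-s)\nabla u'(v)$ we have
$$
c(v)(Nu-Nu')(v)=\int_0^1\!\!\int_0^1D^2F_v(ty_s)[y_s,\,y_1-y_0]\,dt\,ds.
$$
By (\ref{A2}),
$$
|Nu-Nu'|\le\tfrac12\kappa e^{\kappa r}
\big(\sqrt{\Gamma u}+\sqrt{\Gamma u'}\big)\sqrt{\Gamma(u-u')}.
$$
We apply $G$ and the Cauchy--Schwarz inequality. Since
$\kappa re^{\kappa r}=e^{1/8}/8<1/4$,
\begin{equation}\label{con}
\big\|G|Nu-Nu'|\big\|_\infty\le\tfrac14[u-u'].
\end{equation}

Consider the Banach space of functions with finite norm
$$
\|\varphi\|=\max\big(2\|\varphi\|_\infty,\ \|G\Gamma\varphi\|_\infty^{1/2}\big).
$$
Note that $[\varphi]\le\|\varphi\|$. If $m=\|G|g|\|_\infty<\infty$ and
$\varphi=Gg$, then $|\varphi|\le m$ and $\varphi-P\varphi=g$. Hence
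$$
\Gamma\varphi=P(\varphi^2)-\varphi^2+2\varphi g .
$$
Applying $\sum_{k<n}P^k$ and letting $n\to\infty$ gives
$G\Gamma\varphi\le3m^2$. Thus
\begin{equation}\label{lin}
\|Gg\|\le2\big\|G|g|\big\|_\infty .
\end{equation}

Define $T\varphi=GN(h+\varphi)$ on the ball $\|\varphi\|\le r/2$, where
$[h+\varphi]\le r$. Since $N0=0$, (\ref{con}) and (\ref{lin}) give
$$
\|T\varphi\|\le r/2,\qquad
\|T\varphi-T\varphi'\|\le\tfrac12\|\varphi-\varphi'\|.
$$
So $T$ has a fixed point $\varphi$, and $u=h+\varphi$ is a solution with
$[u]\le r$.

Finally $|\varphi(X_n)|\le(G|Nu|)(X_n)$. The right side is a nonnegative
supermartingale whose mean $\sum_{k\ge n}P^k|Nu|(v)$ tends to zero. Hence
$\varphi(X_n)\to0$ almost surely. \qed

\medskip
To repeat this construction with a new label we must compare the two walks.
We write $H(\cdot|\cdot)$ for relative entropy.

\medskip
{\bf Lemma 2.} Let the increments of $u$ and $u'$ along edges be bounded by
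$L$. Put
$$
\bar c(v,w)=\int_0^1\partial_wF_v\big(s\nabla u(v)+(1-s)\nabla u'(v)\big)ds,
\qquad \bar p(v,w)=\frac{\bar c(v,w)}{\sum_x\bar c(v,x)}.
$$
There is $C=C(L)$ such that $C^{-1}p\le\bar p\le Cp$ and
$$
H\big(\bar p(v,\cdot)\,|\,p(v,\cdot)\big)+
H\big(p(v,\cdot)\,|\,\bar p(v,\cdot)\big)\le C(\Gamma u+\Gamma u')(v).
$$
If $u$ and $u'$ are solutions, then $u-u'$ is harmonic for $\bar p$.

\medskip
{\it Proof.} The first claim follows from (\ref{A1}). Fix $v$, let $y_s$ be as
in the previous proof, and put $\eta_w=\bar c(v,w)/c(v,w)-1$. Then
$$
c(v)|\eta|_v^2=\sum_w(\bar c-c)(v,w)\,\eta_w
=\int_0^1\!\!\int_0^1D^2F_v(ty_s)[y_s,\eta]\,dt\,ds .
$$
By (\ref{A2}), $|\eta|_v^2\le\kappa^2e^{2\kappa L}(\Gamma u+\Gamma u')(v)$.
With $\bar\eta=\sum_wp(v,w)\eta_w$ we have
$$
\sum_w\frac{(\bar p-p)^2(v,w)}{p(v,w)}
=\frac{|\eta|_v^2-\bar\eta^2}{(1+\bar\eta)^2}\le e^{2\kappa L}|\eta|_v^2 .
$$
Relative entropy is at most the $\chi^2$-divergence, and the two
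$\chi^2$-divergences are comparable by the first claim. This proves the second
claim. The last one follows from
$$
\sum_w\bar c(v,w)(y_1-y_0)_w=F_v(y_1)-F_v(y_0)=0.\qquad\qed
$$

The next lemma is a Markov chain form of the invariance of BMO under a change
of measure; compare Kazamaki \cite{Kaz}. We use the standard inequality
\begin{equation}\label{ent}
\mu(B)\log\frac1{\nu(B)}\le H(\mu|\nu)+\log2,
\end{equation}
valid for probability measures $\mu,\nu$ and any event $B$.

\medskip
{\bf Lemma 3.} Let $p^1,p^2$ be transition kernels on $V$, and let $\gamma(v)$
dominate both relative entropies between $p^1(v,\cdot)$ and $p^2(v,\cdot)$. Put
$W=\sum_{k\ge0}\gamma(X_k)$. If $\sup_v\mathbf E^1_vW\le M$, where
$0<M<\infty$, then for all $v$
$$
H(\mathbf P^1_v|\mathbf P^2_v)\le M,\qquad \mathbf E^2_vW\le12Me^{2M},
$$
and the laws $\mathbf P^1_v$ and $\mathbf P^2_v$ are equivalent.

\medskip
{\it Proof.} The chain rule bounds the relative entropy of the first $n$ steps
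by $\mathbf E^1_vW$. Letting $n\to\infty$ gives the first inequality.

Since $\mathbf P^1_v(W\le2M)\ge1/2$, (\ref{ent}) gives
$\mathbf P^2_v(W\le2M)\ge\delta:=e^{-2M}/4$ for all $v$. Let $\tau$ be the
first $n$ with $\sum_{k<n}\gamma(X_k)>2M$. As $\gamma\le M$, we have
$\sum_{k<\tau}\gamma(X_k)\le3M$. By the strong Markov property the finite
numbers $m_n=\sup_v\mathbf E^2_v\sum_{k<n}\gamma(X_k)$ satisfy
$$
m_n\le3M+(1-\delta)m_n .
$$
This proves the second inequality. By the chain rule
$H(\mathbf P^2_v|\mathbf P^1_v)$ is now finite as well, so the laws are
equivalent. \qed

\medskip
{\bf Corollary 1.} Let $u\in\cS(R)$ and $R'=Re^u$. The walks of $R$ and $R'$
from any vertex have equivalent laws. If $u'\in\cS(R')$, then
$u+u'\in\cS(R)$.

\medskip
{\it Proof.} Denote by $p',G',\Gamma'$ the objects associated with $R'$.
Lemma 2 for the pair $(u,u)$ has $\bar p=p'$. By Lemma 3, with $p^1=p$,
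$p^2=p'$ and $\gamma$ a multiple of $\Gamma u$, the laws are equivalent and
$G'\Gamma u$ is bounded.

Since $\Gamma\le C\Gamma'$, the function $G'\Gamma u'$ is also bounded. We apply
Lemma 3 again, with $p^1=p'$, $p^2=p$ and $\gamma$ a multiple of
$\Gamma u+\Gamma u'$. It shows that $G(\Gamma u+\Gamma u')$ is bounded. Hence
$[u+u']<\infty$, and $u+u'$ clearly satisfies (\ref{eq}). \qed

\medskip
{\bf Proposition 2.} Let $h$ be harmonic with $[h]\le1/24$, and let
$\xi\in L^\infty(\cI)$. Then there is $u\in\cS$ such that $u-h$ is bounded and
$u^*=h^*+\xi$.

\medskip
{\it Proof.} Choose a positive integer $m\ge48\|\xi\|_\infty$. For
$j=0,\dots,m$ we construct $u_j\in\cS$ with $u_j-h$ bounded and
$u_j^*=h^*+j\xi/m$. Proposition 1 gives $u_0$.

Given $u_j$, let $R'=Re^{u_j}$ and $h'(v)=\mathbf E'_v\xi/m$. For the label
$R'$ this function is harmonic and has seminorm at most
$2\|\xi\|_\infty/m\le1/24$. The constant in Proposition 1 does not depend on
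the label. So there is a bounded $u'\in\cS(R')$ that tends to $\xi/m$ along the
walk of $R'$. By Corollary 1 it does so along the walk of $R$ too, and
$u_{j+1}=u_j+u'$ belongs to $\cS(R)$. We take $u=u_m$. \qed

\section{A comparison theorem for circle packings}

{\bf Lemma 4.} Every bounded solution belongs to $\cS$.

\medskip
{\it Proof.} Let $\bar p$ be the kernel of Lemma 2 for the pair $(u,0)$, and
mark the associated objects with a bar. Under $\bar{\mathbf P}_v$ the process
$u(X_n)$ is a bounded martingale, so $\bar G\bar\Gamma u\le\|u\|_\infty^2$. As
$\Gamma\le C\bar\Gamma$, the function $\bar G\Gamma u$ is bounded. Lemma 3,
with $p^1=\bar p$, $p^2=p$ and $\gamma=C\Gamma u$, shows that $G\Gamma u$ is
bounded. \qed

\medskip
{\bf Theorem 3.} Let $u,u'\in\cS$. Then the finite limits $u^*,u'^*$ exist.
There are $M<\infty$ and laws $\bar{\mathbf P}_v$ equivalent to $\mathbf P_v$
such that, for all $v$,
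\begin{equation}\label{rep}
\begin{gathered}
u(v)-u'(v)=\bar{\mathbf E}_v(u^*-u'^*),\\
\overline{\rm Var}_v(u^*-u'^*)\le M,\qquad
H(\bar{\mathbf P}_v|\mathbf P_v)\le M.
\end{gathered}
\end{equation}
Consequently $\sup_V(u-u')=\esp(u^*-u'^*)$.

\medskip
{\it Proof.} Let $\bar p$ be the kernel of Lemma 2 for $(u,u')$, and let
$\gamma=C(\Gamma u+\Gamma u')$. Since $G\gamma$ is bounded, Lemma 3 shows that
$\bar G\gamma$ is bounded and that the laws are equivalent. Its first
inequality, with $p^1=\bar p$, then bounds
$H(\bar{\mathbf P}_v|\mathbf P_v)$ uniformly.

By Lemma 2 the process $(u-u')(X_n)$ is a $\bar{\mathbf P}_v$-martingale. Its
variance is at most $\bar G\bar\Gamma(u-u')(v)\le2\|\bar G\gamma\|_\infty$. So
it converges in $L^2(\bar{\mathbf P}_v)$, and almost surely for both laws.
Pairing each of $u,u'$ with the solution $0$ shows that $u^*$ and $u'^*$ exist.
This proves (\ref{rep}).

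By (\ref{rep}), $\sup(u-u')\le\esp(u^*-u'^*)$. The reverse inequality holds
because $u^*-u'^*$ is a limit of values of $u-u'$. \qed

\medskip
{\it Proof of Theorem 2.} By Lemma 4 and Theorem 3 the map $u\mapsto u^*$ is
well defined, order preserving and isometric. It is onto by Proposition 2 with
$h=0$. \qed

\section{Boundary values in the disc}

Now let $R$ fill the disc. We first collect some geometric facts.

The incircle of a face passes through the three tangency points on its sides.
Hence the incentres of the faces around $v$ are the vertices of a convex
polygon $C_v$ circumscribed about $D_v$. These cells form a locally finite
tiling of $\D$ by compact sets. In particular $R_v<d_v$. The common side
$S_{vw}$ of $C_v$ and $C_w$ lies on the common tangent line through the point
$D_v\cap D_w$. Its length and its unit normal pointing out of $C_v$ are
$$
\ell_{vw}=\rho_f+\rho_{f'}=c(v,w)|z_w-z_v|,\qquad
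n_{vw}=\frac{z_w-z_v}{|z_w-z_v|}.
$$
The area of $C_v$ is $A_v=\frac12R_v\sum_w\ell_{vw}$. Since the cells tile $\D$
and the incircles do not overlap,
\begin{equation}\label{sum}
\sum_v\sum_{w\sim v}\ell_{vw}(R_v+\ell_{vw})<\infty .
\end{equation}
As $v\to\infty$, that is, as $v$ leaves every finite set, $d_v$ and the
diameter of $C_v$ tend to zero.

The radius of $\D$ ending at a point $\zeta\in\partial\D$ meets infinitely many
discs $D_v$. Each of them satisfies $|z_v-\zeta|\le2R_v+d_v\le3d_v$. So every
$\zeta$ is a nontangential limit of centres.

Put
$$
\Delta f(v)=\sum_wc(v,w)(f(w)-f(v)),
$$
$$
\cE(f,g)=\sum_{\text{edges }vw}c(v,w)(f(w)-f(v))(g(w)-g(v)),
$$
and $\cE(f)=\cE(f,f)$. As observed in \cite{D2},
$\Delta z(v)=\sum_w\ell_{vw}n_{vw}=0$. So the bounded martingale $z_{X_n}$ has
a limit $Z$. Each visit to $v$ causes a jump larger than $R_v$, so
$X_n\to\infty$ and $Z\in\partial\D$. Let $\omega_v$ be the law of $Z$ under
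$\mathbf P_v$.

We shall use the function
$$
q(v)=1-|z_v|^2+R_v^2,\qquad d_v\le q(v)\le3d_v .
$$
A point $x\in S_{vw}$ has equal powers with respect to the two circles, which
means that $q(v)-q(w)=2\la x,z_w-z_v\ra$. Together with the divergence theorem
this gives
\begin{equation}\label{flux}
c(v,w)(q(v)-q(w))=\int_{S_{vw}}2\la x,n_{vw}\ra\,|dx|,\qquad
\Delta q(v)=-4A_v .
\end{equation}
By (\ref{sum}), $q$ has finite energy, and so does $v\mapsto g(z_v)$ for every
Lipschitz function $g$.

If $f(v)\to0$ as $v\to\infty$, put $f_\eps={\rm sign}(f)(|f|-\eps)_+$. This
function has finite support, and each of its increments lies between $0$ and
the corresponding increment of $f$. In particular
$\cE(f_\eps)\le\cE(f,f_\eps)$.

\medskip
{\bf Lemma 5.} We have $\sum_vA_v\omega_v=\sigma/2$. Each $\omega_v$ is
equivalent to $\sigma$.

\medskip
{\it Proof.} Let $g$ be smooth on $\mathbb C$. Write $g(v)=g(z_v)$,
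$h(v)=\mathbf E_vg(Z)$ and $\varphi=g-h$. Since
$\mathbf E_v|Z-z_v|^2=1-|z_v|^2$, we have $\varphi(v)\to0$ as $v\to\infty$. As
$h$ is harmonic,
$$
\cE(\varphi_\eps)\le\cE(\varphi,\varphi_\eps)=\cE(g,\varphi_\eps),
$$
so $\cE(\varphi_\eps)\le\cE(g)$. Thus $\varphi$ and $h$ have finite energy. By
dominated convergence and (\ref{flux}),
$$
\cE(q,h)=\lim_{\eps\to0}\cE(q_\eps,h)=0,\qquad
\cE(q,\varphi)=\lim_{\eps\to0}\cE(q,\varphi_\eps)=4\sum_vA_v\varphi(v).
$$
Therefore
\begin{equation}\label{one}
4\sum_vA_vh(v)=4\sum_vA_vg(v)-\cE(q,g).
\end{equation}
On the other hand,
$$
\int_{C_v}{\rm div}(2g(x)x)=4A_vg(v)+
\sum_{w\sim v}\int_{S_{vw}}2(g(x)-g(z_v))\la x,n_{vw}\ra\,|dx| .
$$
By (\ref{sum}) the last integrals are absolutely summable over all pairs
$(v,w)$. By (\ref{flux}), those for $(v,w)$ and $(w,v)$ add up to
$c(v,w)(g(w)-g(v))(q(v)-q(w))$. Summing over $v$, we see that the right side
of (\ref{one}) equals
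$$
\int_\D{\rm div}(2g(x)x)=2\int g\,d\sigma .
$$
This proves the identity. The second claim follows because the measures
$\omega_v$ have the same null sets. \qed

\medskip
The proof of the next lemma uses a length--area argument; see Gurel-Gurevich,
Jerison and Nachmias \cite{GJN} for resistance estimates of this kind. It also
uses the subharmonicity of ratios of radii, which goes back to Dubejko
\cite{D2,D3}.

\medskip
{\bf Lemma 6.} For every vertex $v$, Borel set $E\subset\partial\D$ and $t>0$,
$$
\text{a) }\ \omega_v(E)\le\frac{96\,\sigma(E)}{d_v},\qquad
\text{b) }\ \mathbf P_v(|Z-z_v|>td_v)\le\frac{11}t .
$$

{\it Proof.} a) Let $h(w)=\omega_w(E)$ and $\eta=h(v)$. The component $U$ of
$\{h\ge\eta\}$ that contains $v$ is infinite. Otherwise, stopping the walk when
it leaves $U$ would give $h(v)<\eta$. Let $v_0$ maximize $d_w$ over $U$, and
put $d=d_{v_0}\ge d_v$. After a rotation, $z_{v_0}=1-d$.

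Take a path in $U$ from $v_0$ to a vertex $w$ with $d_w<d/2$. The polygonal line
through its centres is covered by its discs. Let $\beta$ be the part of this
line up to the first point at distance $d/2$ from $z_{v_0}$. Let $U'$ be the set
of vertices of the path whose discs meet $\beta$. For $w\in U'$ we have
$R_w\le d$ and $2d_w\ge d_w+R_w\ge d/2$, so $q(w)\ge d/4$.

Let $f(w)$ be the probability that the walk from $w$ visits $U'$. By optional
stopping, $h\ge\eta f$ and $q\ge\frac d4f$. In particular $f$ tends to zero at
infinity. The function $\mu=-\Delta f$ is nonnegative and supported in $U'$.
From $\cE(f_\eps)\le\cE(f,f_\eps)=\sum\mu f_\eps$ we get $\cE(f)\le\sum\mu$.
Moreover $f=G(\mu/c)$ and $q=G(4A/c)$, as both functions tend to zero along the
walk. Lemma 5 and reversibility now give
\begin{equation}\label{cap}
2\sigma(E)=4\sum_wA_wh(w)\ge4\eta\sum_wA_wf(w)=\eta\sum_w\mu(w)q(w)
\ge\frac{\eta d}4\,\cE(f).
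\end{equation}
It remains to show that $\cE(f)\ge1/12$.

The ends of $\beta$ are at distance $d/2$. Hence, for one of the two directions
$\nu=e^{\pm i\pi/4}$, the lines parallel to $\nu$ that meet $\beta$ cover a strip
of width at least $d/3$. Take such a line that avoids the countably many
incentres and tangency points. It meets $\beta$ at a point $x\in D_{w_0}$ with
$w_0\in U'$. Follow it from $x$ in the direction $\nu$ until it reaches a point
$\zeta\in\partial\D$. Since ${\rm Re}\,x\ge1-3d/2$, we have $|\zeta-x|\le3d$.

This segment passes through distinct cells $C_{w_0},C_{w_1},\dots$, with
$w_k\sim w_{k+1}$ and $z_{w_k}\to\zeta$. It leaves $C_{w_k}$ through a side with
outer normal $n_{w_kw_{k+1}}$. So the numbers
$b_k=\la z_{w_{k+1}}-z_{w_k},\nu\ra$ are positive, and
$$
\sum_kb_k=\la\zeta-z_{w_0},\nu\ra\le4d .
$$
As $f(w_0)=1$ and $f(w_k)\to0$, the Cauchy--Schwarz inequality gives
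$$
1\le4d\sum_k\frac{(f(w_{k+1})-f(w_k))^2}{b_k}.
$$
Extend the sum to all sides crossed by the line, and integrate across the
strip. The lines parallel to $\nu$ that cross $S_{ww'}$ occupy the width
$$
\ell_{ww'}|\la n_{ww'},\nu\ra|=c(w,w')|\la z_{w'}-z_w,\nu\ra| .
$$
We obtain $d/3\le4d\,\cE(f)$. With (\ref{cap}) this proves a).

b) Let $|a|>1$. The map $z\mapsto1/(z-a)$ sends the discs and interstices of
the packing to those of another packing, whose angle sums are again $2\pi$.
Its radii are $k(w)R_w$, where
$$
k(w)=\frac1{|z_w-a|^2-R_w^2}\le\frac1{(|a|-1)^2}.
$$
Thus $\log k$ is a solution. By Lemma 1 c),
$$
0=F_w(\nabla\log k(w))-F_w(0)\le\sum_xc(w,x)\Big(\frac{k(x)}{k(w)}-1\Big).
$$
So $k$ is bounded and subharmonic, and
$$
\mathbf E_v|Z-a|^{-2}\ge k(v)\ge|z_v-a|^{-2}.
$$
We may assume that $z_v=1-d_v$ and $t=4s$ with $s\ge1$. Take $a=1+sd_v$ and
$Y=(sd_v)^2|Z-a|^{-2}$. Then $Y\le1$ and
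$\mathbf E_vY\ge s^2/(s+1)^2\ge1-2/s$. If $|Z-z_v|>4sd_v$, then
$|Z-a|\ge2sd_v$ and $Y\le1/4$. The probability of this event is therefore at
most $8/(3s)\le11/t$. \qed

\medskip
We quote the following result of Hutchcroft and Peres
\cite[Theorem 1.3]{HP}. Suppose that the graph of an irreducible Markov chain
is embedded in $\D$, and that the embedded chain converges almost surely to a
point $Z\in\partial\D$ whose law has no atoms. Then every bounded harmonic
function has the form $v\mapsto\mathbf E_v\xi(Z)$, with $\xi$ bounded and Borel.

By Lemma 5 this result applies to the walk of $R$. Hence every finite
$\cI$-measurable random variable equals $\xi(Z)$ almost surely, for a Borel
function $\xi$ that is unique up to $\sigma$-null sets.

\medskip
{\it Proof of Theorem 1.} a) Bounded solutions lie in $\cS$ by Lemma 4. Let
$u\in\cS$ and write $u^*=\xi(Z)$. Almost every $\zeta$ is a point of
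approximate continuity of $\xi$. This means that for each $\eps>0$ the set
$E=\{|\xi-\xi(\zeta)|>\eps\}$ has density zero at $\zeta$. Fix such $\zeta$ and
$\eps$, and let $z_v\to\zeta$ with $|z_v-\zeta|\le\lambda d_v$. By Lemma 6,
$$
\omega_v(E)\le\frac{11}t+
\frac{96}{d_v}\,\sigma\big(E\cap\{|z-\zeta|\le(t+\lambda)d_v\}\big).
$$
For fixed $t$ the last term tends to zero. Hence $\omega_v(E)\to0$.

Apply (\ref{rep}) with $u'=0$, and let $B=\{Z\in E\}$. The entropy bound and
(\ref{ent}) give $\bar{\mathbf P}_v(B)\to0$. Under $\bar{\mathbf P}_v$ the
variable $u^*-u(v)$ has mean zero and variance at most $M$. Therefore
$$
|u(v)-\xi(\zeta)|\,\bar{\mathbf P}_v(B^c)
\le\eps+\big|\bar{\mathbf E}_v[(u^*-u(v))1_B]\big|
\le\eps+\big(M\bar{\mathbf P}_v(B)\big)^{1/2}.
$$
Since $\eps$ is arbitrary, $u(v)\to\xi(\zeta)$. Thus $u^\partial$ exists almost
everywhere and $u^*=u^\partial(Z)$. The formula for $\sup(u-u')$ follows from
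Theorem 3 and Lemma 5. It gives the uniqueness in b) and c).

b) Apply Theorem 2 to $\xi(Z)$.

c) Write $\xi=\xi_0+\xi_1$, with $\xi_1$ bounded and
$\|\xi_0\|_{\rm BMO}<\eps_n$. We claim that
\begin{equation}\label{var}
{\rm Var}_v\,\xi_0(Z)\le C\|\xi_0\|^2_{\rm BMO}
\end{equation}
with an absolute constant. To see this, normalize $\|\xi_0\|_{\rm BMO}=1$. For
$t\ge2$ let $m_t$ be the mean of $\xi_0$ over the arc
$\partial\D\cap\{|z-z_v|\le td_v\}$, whose length is comparable to
$\min(td_v,1)$. Then $|m_t-m_2|\le C\log t$. Lemma 6 and the John--Nirenberg
inequality give, with absolute constants $b,C>0$,
$$
\omega_v(|\xi_0-m_2|>\lambda)\le11/t+Ct\,e^{-b(\lambda-C\log t)} .
$$
For $t=2e^{b'\lambda}$ with $b'$ small enough, the right side decays
exponentially in $\lambda$. This proves (\ref{var}).

Let $h(v)=\mathbf E_v\xi_0(Z)$. Then $h^*=\xi_0(Z)$, and $G\Gamma h(v)$ is the
variance in (\ref{var}). By the Ring Lemma \cite{RS}, the ratio of the radii of
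tangent discs is bounded in terms of $n$. So $p(v,w)\ge\delta_n>0$ for
$v\sim w$, and $|h(w)-h(v)|^2\le G\Gamma h(v)/\delta_n$. Consequently
$[h]\le1/24$ if $\eps_n$ is small enough. Proposition 2, applied to $h$ and
$\xi_1(Z)$, gives the solution. \qed

\medskip
The packings of Theorem 1 are unbranched, but distant circles may overlap, just
as a function with bounded $\log|f'|$ need not be univalent. For data of small
oscillation this does not happen.

\medskip
{\bf Corollary 2.} If the essential oscillation of $\xi\in L^\infty(\partial\D)$
is less than $\frac14\log2$, then the discs of the corresponding packing have
disjoint interiors.

\medskip
{\it Proof.} Let $\xi$ take values in $[a,b]$, where $b-a<\frac14\log2$.
Comparison with constants gives $a\le u\le b$. Cut each face into six right
triangles, with legs $R_v$ and $\rho_f$, and map them affinely onto their
counterparts in the new packing. The inradius is increasing and homogeneous of
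degree one in the radii. So both legs are stretched by factors in $[e^a,e^b]$.

Since the angle sums are $2\pi$, we obtain a local homeomorphism of $\D$ into
the plane whose lower and upper stretching at every point lie in $[e^a,e^b]$.
By a theorem of John \cite{J}, such a map is injective when $e^{b-a}<2^{1/4}$.
Each new disc lies in the image of its cell, and the claim follows. \qed

\medskip
{\bf Remark 2.} Part c) of Theorem 1 covers $L^\infty+{\rm VMO}$, and hence all
data in $H^{1/2}$. The degree bound is used only to control the increments of
$h$. We make no claim about general data in BMO.

\end{document}
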